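\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Dir}{\slashed{D}_s}
\newcommand{\pa}{\partial}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Higher symmetries of the symplectic Dirac operator via weighted symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorems of Somberg and \v{S}ilhan which classify the higher symmetries of the symplectic Dirac operator on a projectively flat surface and present their algebra as a quotient of $U(\mathfrak{sl}(3,\R))$ by quadratic relations. For a suitable filtration, the symbol of a symmetry obeys an ordinary differential equation, which yields the overdetermined systems of all orders at once. The relations follow from one $2\times 2$ determinant. The proof uses neither tractor calculus nor the BGG machinery.
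\end{abstract}

\tableofcontents

\section{Introduction}

The symmetries of a differential equation often form an algebra that is already known in representation theory. The model case is Eastwood's theorem on the Laplacian \cite{eas}, later reproved by quantization \cite{mic1} and by ring theory \cite{ls}. This article concerns the Dirac operator $\Dir$ on symplectic spinors \cite{kos,hab} in dimension two. Its first order symmetries were studied by De Bie, Hol\'ikov\'a and Somberg \cite{bhs}, and were explained through projective geometry and $\mathfrak{sl}(3,\R)$ by Hol\'ikov\'a, K\v{r}i\v{z}ka and Somberg \cite{hks}.

Somberg and \v{S}ilhan \cite{ss} determined the symmetries of all orders and the algebra that they form. Their proof is the only earlier one we know. It constructs an invariant tractor operator $\mathbb D$ on symplectic spinors, combines its powers with BGG splitting operators, and decomposes the full tractor expression for $\mathbb D\mathbb D$ into irreducible parts. The splitting operators are needed because a symbol of degree $k$ is constrained by an equation of order $k+1$, and the usual order filtration reveals this equation only in the very last term of the symmetry condition.

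We use instead the filtration in which derivatives have weight $2$ and Clifford generators have weight $1$. The whole constraint then appears in the leading term, as an equation $\pa_tH=-tXH$ for a polynomial $H$ in $t$. The equation of order $k+1$ just says that the series $\exp(-t^2X/2)H(0)$ terminates. We solve it by polynomial division and find that the first order symmetries generate all others. The relations among them form a module with one generator, so a single identity has to be checked. The representation theory used amounts to the irreducibility and the dimension of the Cartan powers of the adjoint representation, and Schur's lemma.

Several ingredients come from elsewhere. The general plan (constrain the symbols, realize them, compare graded algebras) is Eastwood's. For ordinary spinors our filtration is Michel's Hamiltonian filtration \cite{mic2,mic3}, and symbols of symmetries are treated as first integrals of the characteristic flow in \cite{mic1}. The equations that we solve are among the generalized Killing equations of Nikitin and Prylypko \cite{np}. Quadratic presentations of Joseph ideals are studied in \cite{gar,ess}, and our determinant identity is a form of the Casimir relation in the metaplectic Howe duality of \cite{bss}. The proofs of the two theorems do not depend on these results. What we contribute is the proof, in particular Proposition~\ref{transport} and its combination with Lemma~\ref{solutions}.

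\section{Summary of the results}

Let $M$ be a connected surface with a flat projective structure $[\nabla]$ and a metaplectic structure. We write $\cS=\cS_+\oplus\cS_-$ for the symplectic spinor bundle, and $\cS(w)$ for its twist by densities of projective weight $w$, volume forms having $w=-3$. The Clifford generators satisfy $\ga_a\ga_b-\ga_b\ga_a=2\omega_{ab}$. The symplectic Dirac operator is the projectively invariant operator \cite{hks,ss}
\[
\Dir=\omega^{rs}\ga_s\nabla_r:\ \cS(-\tfrac34)\to\cS(-\tfrac94).
\]
As in \cite{ss}, the coefficients of differential operators are smooth on $M$ and polynomial in the $\ga_a$. We use real scalars; the same proof works with complex ones.

An operator $\cO$ on $\cS(-\frac34)$ is a \emph{symmetry} if $\Dir\cO=\cO'\Dir$ for some differential operator $\cO'$. It is \emph{trivial} if $\cO=T\Dir$ for some $T$. The trivial symmetries form a two sided ideal in the algebra of symmetries, and the quotient is denoted by $\cA$.

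Put $\g=\mathfrak{sl}(3,\R)$, with Killing form $\langle I,\bar I\rangle_K=6\tr(I\bar I)$. We identify $S^k\g$ with the symmetric tensors in $\otimes^k\g$. The Cartan power $\boxtimes^k\g\subseteq S^k\g$ is the irreducible submodule generated by the $k$-th power of a highest root vector, and $I\boxtimes\bar I$ is the invariant projection of $I\otimes\bar I$ to $\boxtimes^2\g$.

Let $\Phi_k$ be the first BGG operator on $S^kTM$. In a flat affine chart it is
\begin{equation}\label{Phi}
\Phi_k(\si)=\text{trace-free part of }\ \pa_{(c_0}\cdots\pa_{c_k)}\si^{a_1\ldots a_k}.
\end{equation}
To each solution $\si$ of $\Phi_k(\si)=0$ we attach in Section~\ref{lie} a canonical operator $\cO^\si$ of order at most $k$ with principal symbol $\si$. It agrees with the operator of that name in \cite{ss}, see Remark~\ref{compare}. The following are Theorems 1 and 2 of \cite{ss}.

\begin{theorem}\label{thm1}
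(i) Let $\si$ be a section of $S^kTM$. If $\Phi_k(\si)=0$, then $\cO^\si$ is a symmetry. If $\Phi_k(\si)\ne0$, then no operator of order $k$ with principal symbol $\si$ is a symmetry.

(ii) An operator $\cO$ of order at most $k$ is a symmetry if and only if
\begin{equation}\label{dec}
\cO=\cO^{\si_k}+\cdots+\cO^{\si_0}+T\Dir,
\end{equation}
where $\si_i$ is a section of $S^iTM$ with $\Phi_i(\si_i)=0$. The $\si_i$ and $T$ are unique. Up to a trivial symmetry, $\cO$ therefore preserves $\cS_+(-\frac34)$ and $\cS_-(-\frac34)$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $M$ be simply connected. Then $\cA$ is isomorphic to the quotient of the tensor algebra $\bigotimes\g$ by the two sided ideal $J$ generated by the elements
\begin{equation}\label{rel}
I\otimes\bar I-I\boxtimes\bar I-\tfrac12[I,\bar I]+\tfrac1{32}\langle I,\bar I\rangle_K,\qquad I,\bar I\in\g.
\end{equation}
Equivalently, $\cA$ is the quotient of $U(\g)$ by the ideal generated by the elements
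$I\bar I+\bar II-2I\boxtimes\bar I+\tfrac1{16}\langle I,\bar I\rangle_K$.
\end{theorem}

Theorem~\ref{thm1} is proved in Section~\ref{sec4} and Theorem~\ref{thm2} in Section~\ref{sec5}. The assumption on $M$ in Theorem~\ref{thm2} makes explicit that this statement is local; Section~\ref{sec6} shows that it cannot simply be omitted.

\section{Symplectic spinors and projective vector fields}

\subsection{The Dirac operator in a flat chart}

We work on a connected chart $U$ with affine coordinates $x,y$ for a flat connection in $[\nabla]$, and with $\omega_{12}=1$. Put $p=\ga_2/\sqrt2$ and $q=-\ga_1/\sqrt2$. Then $[p,q]=1$ and $\Dir=\sqrt2\,D$, where
\[
D=p\,\pa_x+q\,\pa_y .
\]
The operators on $U$ are the finite sums of terms $a(x,y)\,p^iq^j\pa_x^m\pa_y^n$ with $a$ smooth. The symbols of $\pa_x,\pa_y$ are denoted by $\xi,\eta$. The next fact about commuting variables will be used in two different places.

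\begin{lemma}\label{division}
Let $R$ be a commutative ring. A polynomial $h\in R[p,q,\xi,\eta]$ is divisible by $p\xi+q\eta$ if and only if $h(-t\eta,t\xi,\xi,\eta)=0$ in $R[t,\xi,\eta]$.
\end{lemma}

\begin{proof}
The substitution kills $p\xi+q\eta$. Modulo this element, $h$ is a combination of monomials $p^aq^b\xi^c\eta^e$ with $ac=0$. Their images $\pm t^{a+b}\xi^{b+c}\eta^{a+e}$ are linearly independent, since the three exponents determine $a-c$, hence $a$ and $c$, hence $b$ and $e$.
\end{proof}

\subsection{Solutions of the overdetermined systems}

We regard a section $\si$ of $S^kTU$ as a form of degree $k$ in $\xi,\eta$ with coefficients in $C^\infty(U)$. In dimension two, raising the lower indices in \eqref{Phi} with $\omega$ turns the trace-free part into the totally symmetric part. Hence the equation $\Phi_k(\si)=0$ reads
\[
X^{k+1}\si=0,\qquad\text{where }X=\xi\pa_y-\eta\pa_x .
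\]
Let $\cK_k$ be its space of solutions. Put $\zeta=-x\xi-y\eta$ and
\[
(z_1,z_2,z_3)=(x,y,1),\qquad(\xi_1,\xi_2,\xi_3)=(\xi,\eta,\zeta).
\]

\begin{lemma}\label{solutions}
The space $\cK_k$ is spanned by the products of $k$ factors $z_i\xi_j$.
\end{lemma}

\begin{proof}
These products lie in $\cK_k$ by the Leibniz rule, as $X\xi_j=0$ and $X^2z_i=0$.

Conversely, let $\si\in\cK_k$. If $\xi^j$ divides $\si$, then the coefficient of $\xi^j$ in $X^{k+1}\si=0$ shows that $\xi^{j+1}$ divides $\pa_x^{k+1}\si$, which again lies in $\cK_k$. After $k+1$ such steps we get $\pa_x^{(k+1)^2}\si=0$. The same holds for $\pa_y$, so $\si$ is a polynomial in $x,y$. Its homogeneous components are also solutions, and we may assume that $\si$ is homogeneous of degree $n$ in $x,y$.

If $n>k$, then $0=X^n\si=n!\,\si(-\eta,\xi,\xi,\eta)$. Lemma~\ref{division}, with $x,y$ in place of $p,q$, shows that $\zeta$ divides $\si$. Since $X\zeta=0$, the quotient is still killed by $X^{k+1}$. Repeating this, we obtain $\si=\zeta^r\tau$, where $\tau$ has degree at most $k$ in $x,y$ and degree $k-r$ in $\xi,\eta$. Each monomial of $\tau$, multiplied by $\zeta^r$, is a product of $k$ factors $z_i$ and $k$ factors $\xi_j$.
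\end{proof}

Let $e_{ij}\in\g$ be the trace-free part of the matrix unit $E_{ij}$. The linear vector field $z_i\,\pa/\pa z_j$ on $\R^3$ induces on the affine chart $z_3=1$ of $\R\mathbb P^2$ the vector field with symbol $z_i\xi_j$. Thus $e_{ij}\mapsto z_i\xi_j$ identifies $\g$ with the Lie algebra of projective vector fields on $U$. It extends to a $\g$-equivariant algebra homomorphism
\[
\mu:S(\g)\to C^\infty(U)[\xi,\eta].
\]
Let $N=\bigoplus_k N_k\subseteq S(\g)$ be the ideal generated by the minors $e_{ij}e_{lm}-e_{im}e_{lj}$. Clearly $\mu(N)=0$.

\begin{proposition}\label{cartan}
We have $S^k\g=\boxtimes^k\g\oplus N_k$, and $\mu:\boxtimes^k\g\to\cK_k$ is bijective.
\end{proposition}

\begin{proof}
Modulo $N$, a monomial $e_{i_1j_1}\cdots e_{i_kj_k}$ depends only on the two multisets $\{i_1,\ldots,i_k\}$ and $\{j_1,\ldots,j_k\}$. If both contain $3$, we may produce a factor $e_{33}$ and replace it by $-e_{11}-e_{22}$. So the pairs of multisets which do not both contain $3$ give a spanning set, and
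\[
\dim S^k\g/N_k\le\tbinom{k+2}{2}^2-\tbinom{k+1}{2}^2=(k+1)^3 .
\]
By Weyl's dimension formula, $\dim\boxtimes^k\g=(k+1)^3$. This module is irreducible and $\mu(e_{13}^k)\neq0$, so $\mu$ is injective on it. It therefore meets $N_k$ trivially, and the direct sum follows by dimension. Finally, $\mu(\boxtimes^k\g)=\mu(S^k\g)=\cK_k$ by Lemma~\ref{solutions}.
\end{proof}

\subsection{Lie derivative of symplectic spinors}\label{lie}

The elements
\[
s^1_1=-\tfrac12qp,\qquad s^1_2=\tfrac12p^2,\qquad s^2_1=-\tfrac12q^2,\qquad s^2_2=\tfrac12pq
\]
satisfy $[s^a_b,s^c_d]=\delta^c_bs^a_d-\delta^a_ds^c_b$. They form the metaplectic representation of $\mathfrak{sl}(2,\R)$, extended to $\mathfrak{gl}(2,\R)$ by $s^1_1+s^2_2=\frac12$, the value for densities with $w=-\frac34$. The Lie derivative on $\cS(-\frac34)$ along $v=f\pa_x+g\pa_y$ is thus
\[
L_v=v+s_v,\qquad s_v=(\pa_av^b)s^a_b=\tfrac12\big(g_xp^2+g_ypq-f_xqp-f_yq^2\big).
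\]
The following result is in \cite{bhs,hks}; we include a proof.

\begin{lemma}\label{first}
We have $[L_v,L_u]=L_{[v,u]}$. If $v$ is projective, then $L_v$ is a symmetry.
\end{lemma}

\begin{proof}
The part of order zero of $[L_v,L_u]$ is
\[
\big(v^c\pa_c\pa_au^b-u^c\pa_c\pa_av^b+\pa_av^c\,\pa_cu^b-\pa_au^c\,\pa_cv^b\big)s^a_b=s_{[v,u]},
\]
which gives the first claim. For the second, add the identities
\begin{align*}
[D,v]&=(f_xp+f_yq)\pa_x+(g_xp+g_yq)\pa_y,\\
[D,s_v]&=\big(\tfrac12(g_y-f_x)p-f_yq\big)\pa_x+\big(\tfrac12(f_x-g_y)q-g_xp\big)\pa_y+p(s_v)_x+q(s_v)_y .
\end{align*}
As $p^2q+qp^2=2pqp$ and $pq^2+q^2p=2qpq$, we find
\[
2[D,L_v]=(f_x+g_y)D+g_{xx}p^3+(2g_{xy}-f_{xx})pqp+(g_{yy}-2f_{xy})qpq-f_{yy}q^3 .
\]
The last four coefficients vanish for affine vector fields and for $(f,g)=(x^2,xy)$, $(xy,y^2)$. These span the projective vector fields.
\end{proof}

Extend $v\mapsto L_v$ to an algebra homomorphism $L$ from $\bigotimes\g$ to the symmetries. For $\si\in\cK_k$ we define
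\[
\cO^\si=L(\Theta),\qquad\text{where }\Theta\in\boxtimes^k\g\text{ is determined by }\mu(\Theta)=\si .
\]
This is a symmetry of order at most $k$ with principal symbol $\si$. It is even in $p,q$, so it preserves $\cS_\pm(-\frac34)$. The definition involves only the projective vector fields and their Lie derivatives, so it does not depend on the chart.

\begin{remark}\label{compare}
This remark only compares definitions. In \cite{ss}, $\cO^\si$ is defined for every $\si$ by contracting the BGG splitting $\Sigma(\si)$ with $k$ copies of $\mathbb D$. It has principal symbol $\si$, so for $\Phi_k(\si)\neq0$ it is covered by the second half of Theorem~\ref{thm1}(i). If $\si=\mu(\Theta)$, then $\Sigma(\si)$ is the parallel tractor given by $\Theta$, because a parallel tractor satisfies the normalization that defines $\Sigma$. Parallel tractors commute with $\mathbb D$, so it remains to compare the two definitions for $k=1$. In a flat chart, the contraction of $\Sigma(v)$ with $\mathbb D$ is by definition
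\[
v+\big(\pa_bv^a-\tfrac13\delta^a_b\dv v\big)\big(\tfrac14\ga^b\ga_a+\tfrac12\delta^b_a\big)+\tfrac16\dv v
=v+\tfrac14(\pa_bv^a)\ga^b\ga_a+\tfrac12\dv v ,
\]
where $\ga^1=\ga_2$ and $\ga^2=-\ga_1$. This is $L_v$. (The explicit first order formula in the arXiv version of \cite{ss} prints $\frac13$ for the last coefficient. The value $\frac12$ agrees with \cite{hks}.)
\end{remark}

\section{Symbols and classification of higher symmetries}\label{sec4}

Give weight $0$ to functions on $U$, weight $1$ to $p,q$ and weight $2$ to $\pa_x,\pa_y$. Let $F_m$ be the space of operators of weight at most $m$, with $F_m=0$ for $m<0$. The word \emph{order} keeps its usual meaning. Commuting $p$ with $q$, or a derivative with a function, lowers the weight by two. Hence the associated graded algebra is the commutative ring $C^\infty(U)[p,q,\xi,\eta]$, and $[F_m,F_n]\subseteq F_{m+n-2}$.

For $\cO\in F_m$ we call its class $h\in F_m/F_{m-1}$ the \emph{weighted symbol}, and
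\[
\si=h|_{p=q=0}
\]
the \emph{reduced symbol}. Both are multiplicative. The reduced symbol of $L_v\in F_2$ is the symbol of $v$, so that of $\cO^\si\in F_{2k}$ is $\si$.

The operator $D\in F_3$ has weighted symbol $d=p\xi+q\eta$. This is not a zero divisor, as its coefficients are equal to $1$. Consequently,
\begin{equation}\label{triv}
TD\in F_m\ \Longrightarrow\ T\in F_{m-3}\text{ and the weighted symbol of $TD$ is divisible by }d .
\end{equation}
In particular, trivial symmetries have reduced symbol zero, and $TD=0$ implies $T=0$.

\begin{proposition}\label{transport}
Let $\cO\in F_m$ be a symmetry of order at most $k$, with reduced symbol $\si$.

(a) If $\si\neq0$, then $m=2j$ with $j\le k$, and $\si\in\cK_j$.

(b) If $\si=0$, then $\cO-TD\in F_{m-1}$ for some $T$ of order at most $k-1$.
\end{proposition}

\begin{proof}
Let $h$ be the weighted symbol of $\cO$. The commutator $[D,\cO]\in F_{m+1}$ has weighted symbol
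\[
p\,h_x+q\,h_y+\xi\,h_q-\eta\,h_p .
\]
Since $\cO$ is a symmetry, $[D,\cO]$ is a left multiple of $D$, so this expression is divisible by $d$ by \eqref{triv}. Substitute $p=-t\eta$, $q=t\xi$, which kills $d$, and let $H(t)$ be the image of $h$. We obtain
\[
tXH+\pa_tH=0,\qquad H(0)=\si .
\]
Comparing powers of $t$ gives
\begin{equation}\label{series}
H(t)=\sum_{i\ge0}\frac{1}{i!}\Big(-\frac{t^2}{2}\Big)^iX^i\si .
\end{equation}

If $\si\neq0$, it is a form of degree $j=m/2$ in $\xi,\eta$, and $j\le k$. The degree of $H$ in $t$ is at most the degree of $h$ in $p,q$, hence at most $2j$. So the coefficient of $t^{2j+2}$ in \eqref{series} vanishes, that is, $X^{j+1}\si=0$.

If $\si=0$, then $H=0$, and $h=h'd$ by Lemma~\ref{division}. Here $h'$ has weight $m-3$ and degree at most $k-1$ in $\xi,\eta$. Take $T\in F_{m-3}$ of order at most $k-1$ with weighted symbol $h'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
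We first work on $U$. Operators of the form \eqref{dec} are symmetries by Lemma~\ref{first}. Conversely, let $\cO\in F_m$ be a symmetry of order at most $k$, with reduced symbol $\si$. If $\si\ne0$, Proposition~\ref{transport}(a) allows us to subtract $\cO^\si$, after which the reduced symbol is zero. By part (b), subtracting a trivial symmetry then lowers the weight. Neither step takes the order above $k$. Induction on $m$ gives \eqref{dec}, with $T$ of order at most $k-1$.

For uniqueness, suppose that $\cO^{\si_j}+\cdots+\cO^{\si_0}$ is trivial. Its reduced symbol in weight $2j$ is $\si_j$, so $\si_j=0$ by \eqref{triv}. Thus all $\si_i$ vanish in turn. The operator $T$ is then unique as well. This proves (ii).

The first half of (i) was shown in Section~\ref{lie}. For the second, let $\cO$ be a symmetry of order $k$ whose principal symbol is a section $\si$ of $S^kTU$. Principal symbols in \eqref{dec} give $\si-\si_k=\tau\cdot(p\xi+q\eta)$, where $\tau$ takes values in the Weyl algebra. At each point $(x,y,\xi,\eta)$ the left side is a scalar, while the right side is zero or has positive degree in $p,q$. Hence $\si=\si_k\in\cK_k$.

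On $M$, statement (i) is local. The local decompositions \eqref{dec} agree on overlaps by uniqueness, so they patch together and give (ii).
\end{proof}

\section{The algebra of higher symmetries}\label{sec5}

By Theorem~\ref{thm1} and Proposition~\ref{cartan}, on a connected chart $U$ the map $L$ induces a linear isomorphism
\begin{equation}\label{basis}
\bigoplus_{k\geq0}\boxtimes^k\g\ \xrightarrow{\ \sim\ }\ \cA .
\end{equation}
It remains to compute $L$ on the minors. Let $\kappa:S^2\g\to\R$ be the contraction with the Killing form.

\begin{lemma}\label{minors}
For every $n\in N_2$, the symmetry $L(n)+\frac1{32}\kappa(n)$ is trivial.
\end{lemma}

\begin{proof}
Let $V=\R^3$, with basis $b_i$ and dual basis $b^i$. The space $N_2$ is the image of the equivariant map
\[
\Lambda^2V\otimes\Lambda^2V^*\to S^2\g,\qquad (b_i\wedge b_l)\otimes(b^j\wedge b^m)\mapsto e_{ij}e_{lm}-e_{im}e_{lj}.
\]
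The source is $\operatorname{End}(\Lambda^2V)\cong\g\oplus\R$. The rank one projector $(b_1\wedge b_2)\otimes(b^1\wedge b^2)$ is neither scalar nor trace-free, so it generates this module. Hence $n_0=e_{11}e_{22}-e_{12}e_{21}$ generates $N_2$. The map $n\mapsto L(n)+\frac1{32}\kappa(n)\in\cA$ is equivariant when $\g$ acts on $\cA$ by commutators with the $L_v$. So it suffices to treat $n_0$.

We have
\begin{align*}
L(e_{11})&=x\pa_x-\tfrac12qp, & L(e_{12})&=x\pa_y+\tfrac12p^2,\\
L(e_{21})&=y\pa_x-\tfrac12q^2, & L(e_{22})&=y\pa_y+\tfrac12pq .
\end{align*}
Multiplying out the symmetrized products gives
\begin{align*}
L(n_0)={}&-\tfrac12(x\pa_x+y\pa_y)+\tfrac12\big(pq\,x\pa_x-qp\,y\pa_y+q^2x\pa_y-p^2y\pa_x\big)\\
&-\tfrac14qp^2q+\tfrac18(p^2q^2+q^2p^2).
\end{align*}
The first line equals $\frac12(xq-yp)D$. With $\nu=qp$, the second line is
\[
-\tfrac14\nu(\nu+1)+\tfrac18\big((\nu+1)(\nu+2)+\nu(\nu-1)\big)=\tfrac14 .
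\]
Thus $L(n_0)=\frac14+\frac12(xq-yp)D$. On the other hand, $\tr(e_{11}e_{22})=-\frac13$ and $\tr(e_{12}e_{21})=1$, so $\frac1{32}\kappa(n_0)=\frac6{32}\big(-\frac13-1\big)=-\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Proposition~\ref{cartan}, the solutions of each $\Phi_k$ form a locally constant sheaf on $M$. It is constant because $M$ is simply connected. By Theorem~\ref{thm1}, restriction to a connected chart $U$ is then an isomorphism of symmetry algebras, and we may work on $U$.

Split \eqref{rel} into its skew and symmetric parts in $I,\bar I$. The skew parts are the defining relations of $U(\g)$, and this shows that the two presentations in the theorem are equivalent. To describe the symmetric parts, recall that $S^2\g=\boxtimes^2\g\oplus N_2$. Since $\boxtimes^2\g$ is irreducible of dimension $27$ and $\dim N_2\le9$, the Cartan product is the projection along $N_2$, and $\kappa$ vanishes on $\boxtimes^2\g$. Therefore $J$ is generated by
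\begin{equation}\label{gens}
I\otimes\bar I-\bar I\otimes I-[I,\bar I]\quad(I,\bar I\in\g),\qquad n+\tfrac1{32}\kappa(n)\quad(n\in N_2).
\end{equation}
By Lemmas~\ref{first} and~\ref{minors}, $L$ induces an algebra homomorphism $\bigotimes\g/J\to\cA$.

Modulo $J$ and tensors of lower degree, the relations \eqref{gens} allow us to symmetrize any tensor of degree $k$ and to discard its component in $N_k$. By Proposition~\ref{cartan} and induction on $k$, the first of the maps
\[
\bigoplus_{k\ge0}\boxtimes^k\g\longrightarrow{\textstyle\bigotimes}\g/J\longrightarrow\cA
\]
is surjective. Their composite is the isomorphism \eqref{basis}, so both maps are bijective.
\end{proof}

\section{Comments}\label{sec6}

The properties of the ideal stated in \cite{ss} can be read off from the proof. The graded algebra of $\cA$ is $S(\g)/N$, and $\mu$ embeds it in a polynomial ring, also after complexification. So the complexified ideal in $U(\g)$ is completely prime. Its associated variety is the zero set of $N$, namely the trace-free matrices of rank at most one, which is the closure of the minimal nilpotent orbit. By \eqref{basis} the only $\g$-invariants in $\cA$ are scalars, so the ideal has a central character. A prime ideal with a central character in the enveloping algebra of a complex semisimple Lie algebra is primitive \cite[\S8.5]{dix}.

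Some global assumption is needed in Theorem~\ref{thm2}. On a flat torus, Lemma~\ref{solutions} shows that every solution of $\Phi_k$ lifts to a periodic polynomial and hence has constant coefficients. Theorem~\ref{thm1} then gives the commutative algebra $\cA=\R[\pa_x,\pa_y]$.

Dimension two enters through Lemma~\ref{division}. The equation $p\xi+q\eta=0$ makes $(p,q)$ proportional to $(-\eta,\xi)$, which leaves only the one variable $t$. The weight filtration also makes sense in higher dimensions and on curved manifolds, but we have not determined what it yields there.

\end{document}
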